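\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate,textcomp}
\usepackage[margin=2cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\M}{M^{\text{\textnumero}2.21}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[K-moduli of rank 2 and degree 28: a simpler proof]{K-moduli of Fano threefolds of rank 2 and degree 28:\\ a simpler proof}
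\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malbon determined the K-polystable degenerations of the Fano threefolds in family \textnumero2.21, and the boundary of their K-moduli surface. We give a simpler proof. It treats the smooth and singular members together, and needs neither Zariski decompositions nor computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The K-polystable complex Fano varieties of fixed dimension and volume are the points of a projective scheme, the good moduli space of the stack of K-semistable ones (see \cite{LXZ,Xu}). The general theory does not say which singular varieties occur in it. For family \textnumero2.21 this was settled by Malbon \cite{Mal26}, and our aim is to give a simpler proof of his theorem.

\begin{definition}
We write $Q^{\mathrm{sm}}$, $Q^{\mathrm{iso}}$, $Q^{\mathrm{niso}}$ for quadrics in $\P^4$ of rank $5$, $4$, $3$. We write $C_4$ for a rational normal quartic, and $C_{d_1,\dots,d_r}$ for a nodal chain of smooth rational curves whose degrees are, in order, $d_1,\dots,d_r$. By $C_{2,2}^{\mathrm{nred}}$ we mean twice a smooth conic, as a divisor on a cubic scroll $\mathbb{F}_1\subset\P^4$.

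Family \textnumero2.21 consists of the threefolds $\mathrm{Bl}_{C_4}Q^{\mathrm{sm}}$. We denote by $\M$ the irreducible component of the K-moduli space $M^{\text{K-ps}}_{3,28}$ that contains its general member, and by $M^{\mathrm{sm}}\subset\M$ the locus of smooth threefolds.
\end{definition}

A general member of the family is K-stable by \cite{book}, and the smooth K-polystable members were classified in \cite{Mal23}. The singular ones are as follows.

\begin{theorem}[Malbon \cite{Mal26}]\label{theorem:main}
The boundary $\M\setminus M^{\mathrm{sm}}$ is a divisor with three components $\Delta_1,\Delta_2,\Delta_3$, all isomorphic to $\P^1$. The curves $\Delta_1$ and $\Delta_3$ are disjoint, while $\Delta_{12}=\Delta_1\cap\Delta_2$ and $\Delta_{23}=\Delta_2\cap\Delta_3$ are single points. Put $\Delta_i^\circ=\Delta_i\setminus(\Delta_{12}\cup\Delta_{23})$. Then:
\begin{itemize}
\item the points of $\Delta_1^\circ$ are threefolds $\mathrm{Bl}_{C_4}Q^{\mathrm{iso}}$;
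\item the points of $\Delta_2^\circ$ are threefolds $\mathrm{Bl}_{C_{1,2,1}}Q^{\mathrm{sm}}$;
\item the points of $\Delta_3^\circ$ are threefolds $\mathrm{Bl}_{C_{2,2}}Q^{\mathrm{iso}}$, apart from one, which is $\mathrm{Bl}_{C_{2,2}^{\mathrm{nred}}}Q^{\mathrm{niso}}$;
\item $\Delta_{12}$ is the unique K-polystable threefold $\mathrm{Bl}_{C_{1,2,1}}Q^{\mathrm{iso}}$;
\item $\Delta_{23}$ is the unique K-polystable threefold $\mathrm{Bl}_{C_{1,1,1,1}}Q^{\mathrm{iso}}$.
\end{itemize}
Throughout this list, the curve spans $\P^4$ and avoids the singular locus of the quadric.
\end{theorem}

\begin{cor}[\cite{Mal26}]
Every K-polystable $\Q$-Gorenstein degeneration of family \textnumero2.21 is obtained from a quadric threefold by blowing up a connected quartic curve of arithmetic genus $0$.
\end{cor}

Most of the work is to show that the candidate threefolds are K-polystable. In \cite{Mal26} this rests on Abban--Zhuang computations with Zariski decompositions for four different flags, two of them taken from \cite{Mal23}, and on a study of quartic del Pezzo surfaces. We replace all of this by two steps. Nadel vanishing shows that the centre of an invariant destabilising divisor is a node, a line, a conic or a rational normal quartic. One inequality (Proposition \ref{prop:estimate}) then excludes the node, the conic and the quartic, and a count of monomials excludes the line. We also avoid the computer calculation used in \cite{Mal26} to compare fibres, since it is enough to show that the moduli map is finite and birational.

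No result of \cite{Mal23} or \cite{Mal26} is assumed. We do take from \cite{Mal26} the overall plan, the surface $T$, the deformed adjugate with its symmetries, and the deformation argument of Lemma \ref{lemma:unobstructed}. Proposition \ref{prop:estimate} is a variant, for several points at once, of the bound by Seshadri constants in \cite[Theorem 3.1]{AZ23}. The idea of using several points of a curve at once goes back to \cite{AZ22}; see also \cite{Hu}. Reducing to rational normal curves by Nadel vanishing is a known technique, used for instance in \cite{book,Fujita}.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{section:families} constructs a single family $\mathscr{X}\to U$ containing all the candidates, together with a surface $T$ acted on by $\Gamma\cong\mathfrak{S}_4$. Section \ref{section:K} proves that every fibre is K-polystable. Section \ref{section:deformation} shows that $\M\cong T/\Gamma$ and deduces Theorem \ref{theorem:main}.

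\section{The family $\mathscr{X}\to U$ and the group $\Gamma$}\label{section:families}

Let $\Gamma\cong\mathfrak{S}_4$ act on $\P^2$ by permuting the coordinates $a,b,c$ and changing their signs. The four lines $a\pm b\pm c=0$ meet in pairs in the six points of the orbit $\Sigma=\Gamma\cdot[1:0:-1]$. These are also the points where they meet the triangle $abc=0$. Let $T$ be the blow-up of $\P^2$ in $\Sigma$. Write $T_1$ for the strict transform of the four lines, $T_2$ for the exceptional divisor, and $T_3$ for the strict transform of the triangle. Put
$$U=\big\{(t,\alpha,\beta)\in\C^3 : (\alpha,\beta)\neq(0,0),\ (t\alpha,t\beta)\notin\{\pm1\}\times\{\pm2\}\big\}.$$
The formula $[a:b:c]=[t\alpha+1:t\beta:t\alpha-1]$ lifts to a morphism $\rho\colon U\to T$, with $[\alpha:\beta]$ the coordinate on the exceptional curve over $[1:0:-1]$. It is a $\C^*$-bundle over an open set whose $\Gamma$-translates cover $T$.

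For $x\in\C^6$ and $s^2=t$, set
$$\bA(x)=\begin{pmatrix}x_0&sx_1&tx_5\\ sx_1&x_2&sx_3\\ tx_5&sx_3&x_4\end{pmatrix}.$$
Then $\adj\bA(x)=\bA(x^\#)$, where $y=x^\#$ is the \emph{deformed adjugate} of \cite{Mal26}:
\begin{equation}\label{eq:adjugate}
\begin{aligned}
y_0&=x_2x_4-tx_3^2,& y_1&=tx_3x_5-x_1x_4,& y_2&=x_0x_4-t^2x_5^2,\\
y_4&=x_0x_2-tx_1^2,& y_3&=tx_1x_5-x_0x_3,& y_5&=x_1x_3-x_2x_5.
\end{aligned}
\end{equation}
The identity $x^{\#\#}=\det\bA(x)\cdot x$ holds for $t\neq0$, hence for all $t$. Given a point of $U$, let
$$\ell(x)=\alpha(x_0+x_4)+\beta x_2+2x_5.$$
In the hyperplane $\P^4=\{\ell=0\}$, with coordinates $x_0,\dots,x_4$, define
$$Q=\{\ell(x^\#)=0\},\qquad C=\{x^\#=0\},\qquad \pi\colon X=\mathrm{Bl}_CQ\to Q.$$
Let $E$ be the exceptional divisor and $H$ the pullback of $\O(1)$, and put $H'=2H-E$ and $L=H+H'$.

\begin{lemma}\label{lemma:fibres}
The curve $C$ spans $\P^4$ and avoids $\Sing Q$. The types of $Q$, $C$ and $\Sing X$ depend on the image point in $T$ as follows.
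\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
point of $T$ & $Q$ & $C$ & $\Sing X$\\ \hline
on no $T_i$ & $Q^{\mathrm{sm}}$ & $C_4$ & empty\\
on $T_1$ only & $Q^{\mathrm{iso}}$ & $C_4$ & one node\\
on $T_1\cap T_2$ & $Q^{\mathrm{iso}}$ & $C_{1,2,1}$ & three nodes\\
on $T_2$ only & $Q^{\mathrm{sm}}$ & $C_{1,2,1}$ & two nodes\\
on $T_2\cap T_3$ & $Q^{\mathrm{iso}}$ & $C_{1,1,1,1}$ & four nodes\\
on $T_3$ only, not a vertex & $Q^{\mathrm{iso}}$ & $C_{2,2}$ & two nodes\\
a vertex of $T_3$ & $Q^{\mathrm{niso}}$ & $C_{2,2}^{\mathrm{nred}}$ & two curves of $A_1$-singularities
\end{tabular}
\end{center}
For $t\neq0$, the isomorphism class of $X$ depends only on the $\Gamma$-orbit of $[a:b:c]$.
\end{lemma}

\begin{proof}
Suppose that $t\ne0$. After conjugating $\bA$ by a fixed rotation through $\pi/4$, we have $t\ell=\tr(\bP\bA)$ with $\bP=\diag(a,b,c)$. Thus
\begin{equation}\label{eq:diagonal}
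\P^4=\{\tr(\bP\bA)=0\},\qquad Q=\{\tr(\bP\adj\bA)=0\},
\end{equation}
and $C$ is the image of the conic $av_1^2+bv_2^2+cv_3^2=0$ under the Veronese embedding $v\mapsto vv^{\mathrm T}$. It therefore spans $\P^4$ and has the stated type. For the double line $v_3^2=0$, the required scroll is the projection of the Veronese surface to $\P^4$ from the point $\diag(0,0,1)$. Permutation matrices and $\diag(\sqrt{-1},1,1)$, acting by $\bA\mapsto g\bA g^{\mathrm T}$, give the last assertion of the lemma.

Let $d_i$ and $z_i$ be the diagonal and off-diagonal entries of $\bA$. We may assume that $c\neq0$. Eliminating $d_3$, we find that $Q$ is
\begin{equation}\label{eq:Q1}
ab\,(d_1^2+d_2^2)+(a^2+b^2-c^2)\,d_1d_2+c\,(az_1^2+bz_2^2+cz_3^2)=0.
\end{equation}
The binary form in $d_1,d_2$ has discriminant $\prod(a\pm b\pm c)$. Since $[a:b:c]\notin\Sigma$, this gives the rank of $Q$. Over $T_1$ the vertex of $Q$ is the matrix $\diag(1,\pm1,\pm1)$ that lies in $\P^4$. Over $T_3$ the singular points of $Q$ are matrices of rank $2$. None of these lies on $C$.

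Now suppose that $t=0$. Then $Q$ is
\begin{equation}\label{eq:Q0}
2x_1x_3+2\alpha x_2(x_0+x_4)+\beta(x_0x_4+x_2^2)=0,
\end{equation}
and $C$ has ideal $(x_0x_2,\,x_0x_3,\,x_0x_4,\,x_1x_4,\,x_2x_4,\,2x_1x_3+\beta x_2^2)$. So $C$ is the nodal chain
$$\{x_0=x_1=x_2=0\}\cup\{x_0=x_4=2x_1x_3+\beta x_2^2=0\}\cup\{x_2=x_3=x_4=0\},$$
which spans $\P^4$. The quadric is singular only for $\beta=\mp2\alpha$, that is over $T_1$, and for $\beta=0$, that is over $T_3$. Its vertex is then $[1:0:\pm1:0:1]$ or $[1:0:0:0:-1]$ respectively, and is not on $C$.

In all cases there are local analytic coordinates $u_1,u_2,u_3$ on $Q$ in which $C=\{u_1=h=0\}$, with $h$ equal to $u_2$, $u_2u_3$ or $u_2^2$. The blow-up has a smooth chart and the chart $u_1u_4=h$. This gives the last column.
\end{proof}

\begin{lemma}\label{lemma:family}
The threefolds $X$ are the fibres of a flat projective family $\mathscr{X}\to U$ of Gorenstein canonical Fano varieties. The divisor $-K_X=L$ is very ample, and
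$$H^3=H'^3=2,\qquad H^2H'=HH'^2=4,\qquad L^3=28.$$
Moreover $X\subset\P^4\times\P^4$ is the closure of the graph of $x\mapsto x^\#$ on $Q$, and it is preserved by the involution $\chi(x,y)=(y,x)$, which exchanges $H$ and $H'$.
\end{lemma}

\begin{proof}
The quadrics form a flat family. So do the curves, as they all have Hilbert polynomial $4n+1$. Hence two local equations of $C$ in $Q$ lift to local equations $f,g$ of the family of curves. Its blow-up $\mathscr X$ is locally the relative Cartier divisor $fu_1=gu_0$ in a trivial $\P^1$-bundle, so it is flat with fibres $X$. These are Gorenstein and canonical by Lemma \ref{lemma:fibres}, with $-K_X=3H-E=L$.

The components of $x^\#$ generate the ideal of $C$, and $\ell(x^\#)=0$ on $Q$. So $X$ is the closure of the graph in $\P^4\times\P^4$, and $L=\O(1,1)|_X$. The intersection numbers can be computed on a smooth fibre, where $H^2E=0$, $HE^2=-4$ and $E^3=-10$. If $\det\bA$ vanished on $Q$, the second projection would map $X$ into $C$, contrary to $H'^3=2$. Hence the identity for $x^{\#\#}$ shows that $x\mapsto x^\#$ is a birational involution of $Q$.
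\end{proof}

We write $\pi'=\pi\circ\chi$. Note that
\begin{equation}\label{eq:scalar}
\bA(x)\bA(y)\text{ is a scalar matrix for all }(x,y)\in X.
\end{equation}
For $t=0$ this says that $x_0y_0=x_2y_2=x_4y_4$.

\subsection{The group action on a fibre}
The substitutions
$$(x_1,x_3)\mapsto(-x_1,-x_3),\qquad (x_0,x_1,x_3,x_4)\mapsto(x_4,x_3,x_1,x_0)$$
preserve $\ell$ and commute with $x\mapsto x^\#$. They generate a group $V\cong\Z_2^2$. It fixes $x_2$ and $x_0+x_4$, and acts on $x_0-x_4$ and $x_1\pm x_3$ by its three nontrivial characters. In the model \eqref{eq:diagonal} it acts by conjugation with diagonal sign matrices. We choose a group $G_0\supseteq V$ of linear automorphisms of $(Q,C)$ as follows.
\begin{enumerate}[(I)]
\item Away from $T_3$, let $G_0=V$.
\item Over a point of $T_3$ other than a vertex, we may assume that $(\alpha,\beta)=(1,0)$ and $t^2\neq1$. Indeed, use $\Gamma$ if $t\neq0$, and rescale $x_2$ if $t=0$. Let $G_0$ be generated by $V$ and the torus $(x_1,x_2,x_3)\mapsto(\lambda x_1,\lambda^2x_2,\lambda x_3)$.
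\item Over a vertex, we may assume that $\bP=\diag(0,0,1)$. Let $G_0=\mathrm{GL}_2(\C)$, acting as the upper left block by $\bA\mapsto g\bA g^{\mathrm T}$.
\end{enumerate}
Conjugation by $\chi$ inverts the torus in type (II), and sends $g$ to $(g^{\mathrm T})^{-1}$ in type (III). So the reductive group $G=G_0\rtimes\langle\chi\rangle$ acts on $X$. Every $G$-invariant curve $Z$ satisfies $H\cdot Z=H'\cdot Z>0$.

\begin{lemma}\label{lemma:invariants}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The quadric $Q$ contains no $G_0$-invariant plane. If $Z\subset X$ is a $G$-invariant irreducible curve with $H\cdot Z=1$, then $X$ has type \textup{(II)} and $\pi(Z)=\{x_1=x_3=x_0+x_4=0\}$.
\item No $G$-invariant irreducible curve lies in $\Sing X$.
\item Any $G$-fixed point is a node at which $\pi$ and $\pi'$ are local isomorphisms. Its projectivised tangent cone contains no $V$-invariant point or line.
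\item Every nonzero $G$-invariant reduced divisor $B$ on $X$ has $L^2\cdot B\geq8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Q1} and \eqref{eq:Q0}, the equation of $Q$ is $q_0+\sum\kappa_iz_i^2$. Here $q_0$ is a nonzero form in the two invariant coordinates, and $z_1,z_2,z_3$ carry the nontrivial characters of $V$. A $V$-invariant linear subspace of $Q$ is therefore spanned by at most one zero of $q_0$ and by coordinate points with $\kappa_i=0$.

In type (I) no $\kappa_i$ vanishes, so there is no invariant line or plane. In type (II) exactly one vanishes, so there is no invariant plane, and the invariant lines are $\{x_1=x_3=x_0+x_4=0\}$ and $\{x_1=x_2=x_3=0\}$. By \eqref{eq:adjugate}, the second is not contained in $C$ and is contracted by $x\mapsto x^\#$, so it cannot be $\pi(Z)$. In type (III), $\C^5=\mathrm{Sym}^2\C^2\oplus\C^2$. The only invariant plane is not contained in $Q$. The only invariant line is $\Sing Q$, and its preimage has degree $1$ for $H$ and $2$ for $H'$, so it is not $\chi$-invariant.

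(ii) Only type (III) is at issue. By the previous sentence, $\chi$ exchanges the two curves in $\Sing X$.

(iii) A fixed point has the form $(x,x)$, where $x$ is an eigenvector of $V$, and $\bA(x)^2$ is scalar by \eqref{eq:scalar}. If $t\neq0$, an eigenvector in the model \eqref{eq:diagonal} is either diagonal or has a single pair of nonzero entries, so it must be $\diag(1,\pm1,\pm1)$. If $t=0$, the eigenvectors with $x_1=\pm x_3\neq0$ are not on $Q$, and $x_0^2=x_2^2=x_4^2$ forces $x=[1:0:\pm1:0:1]$. In both cases $x\in Q$ implies that we are over $T_1$ and that $x$ is the vertex, so $x\notin C$. The tangent cone is a nondegenerate diagonal quadric in four coordinates with distinct characters. It contains no eigenvector, and hence no invariant line.

(iv) A component $B_0$ of $E_{\mathrm{red}}$ is a $\P^1$-bundle over a component $C_0$ of $C_{\mathrm{red}}$, and $H'|_{B_0}$ is the tautological class of $\mathcal N_{C/Q}^\vee(2)|_{C_0}$. By adjunction,
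$$H^2B_0=0,\qquad HH'B_0=\deg C_0>0,\qquad H'^2B_0=\deg C_0-\deg\omega_C|_{C_0}>0.$$
The last inequality holds because $\omega_C^{-1}$ is nef on a plane conic and on a chain of rational curves. The same is true with $H$ and $H'$ exchanged for components of $\chi(E)$. Any other prime divisor $B_0$ satisfies
\begin{equation}\label{eq:hodge}
(HH'B_0)^2\geq(H^2B_0)(H'^2B_0)>0
\end{equation}
by the Hodge index theorem. So both $HH'$ and $H^2+H'^2$ are positive on every prime divisor.

It follows that $H^2B=H'^2B>0$. This number is the degree of $\pi_*B$, so it is at least $2$ by (i). Also $HH'B\geq2$: this is clear if $B$ is reducible, and follows from \eqref{eq:hodge} otherwise. Hence $L^2B=2H^2B+2HH'B\geq8$.
\end{proof}

\section{K-polystability of the fibres}\label{section:K}

Fix a fibre $X$. For a prime divisor $F$ over $X$, let $A_X(F)$ be its log discrepancy, and let
$$S(F)=\frac1{28}\int_0^\infty\vol(L-uF)\,du.$$
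We omit pullbacks from the notation. We use the following criterion \cite[Corollary 4.14]{Zhuang}: a klt Fano variety with an action of a reductive group $G$ is K-polystable if $A_X(F)>S(F)$ for all $G$-invariant prime divisors $F$ over it.

\subsection{Preliminaries}
We begin by restricting the centre of a divisor that violates this inequality.

\begin{lemma}\label{lemma:centre}
Let $F$ be a $G$-invariant prime divisor over $X$ with $A_X(F)\leq S(F)$, and let $Z$ be its centre. Then either $Z$ is a point, or $\pi$ maps $Z$ isomorphically onto a rational normal curve of degree $1$, $2$ or $4$.
\end{lemma}

\begin{proof}
The function $\varphi(u)=(\vol(L-uF)/28)^{1/3}$ is continuous, and is concave up to the pseudo-effective threshold \cite[Theorem 11.4.9]{Laz}. The number $S(F)$ is the mean of $u$ for the probability measure $-d(\varphi^3)$. Jensen's inequality gives Gr\"unbaum's bound \cite{Grunbaum}:
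$$\varphi(S(F))\geq-\int\varphi\,d(\varphi^3)=\frac34.$$
So there is a rational $u>A_X(F)$ with $\varphi(u)>5/7$. On the other hand, let $B\neq0$ be a $G$-invariant reduced divisor. Apply the Khovanskii--Teissier inequality for volumes \cite[Theorems 1.6.1 and 11.4.4]{Laz} to its strict transform on a resolution. By Lemma \ref{lemma:invariants}(iv), if $L-B$ is big then
$$\Big(\frac{\vol(L-B)}{28}\Big)^{1/3}\leq\frac{(L-B)\cdot L^2}{28}\leq\frac57.$$
Thus $\vol(L-B)<\vol(L-uF)$ for every such $B$.

Let $\Lambda_m\subset|mL|$ be the $G$-invariant system of divisors with $\ord_F\geq mu$. Fix $m_0$ with $\Lambda_{m_0}\neq\varnothing$, and let $m$ be a large multiple of $m_0$. If a fixed component of $\Lambda_m$ had multiplicity at least $m$, its $G$-orbit $B$ would satisfy $h^0(m(L-uF))\leq h^0(m(L-B))$. This fails for large $m$, as there are only finitely many such $B$ in the base locus of $\Lambda_{m_0}$. Averaging many general members of $\Lambda_m$ and rescaling, we obtain an effective divisor
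$$\Theta\sim_\Q\frac{A_X(F)}{u}\,L,\qquad \lfloor\Theta\rfloor=0,\qquad \ord_F\Theta\geq A_X(F).$$
The multiplier ideal $\mathcal J$ of $(X,\Theta)$ is contained in $\mathcal I_Z$ and defines a scheme of dimension at most $1$. In particular, $Z$ is not a surface.

Suppose that $Z$ is a curve. Since $L-\Theta$ is ample, Nadel vanishing \cite[Theorem 9.4.17]{Laz} shows that $\mathcal J$ and $\mathcal J(H)$, like $\O_X$, have no higher cohomology. The support of $\mathcal K=\mathcal I_Z/\mathcal J$ has dimension at most $1$. Hence $H^1(\O_Z)=H^2(\mathcal I_Z)=0$, and $Z\cong\P^1$. Next, $H^1(\mathcal I_Z)=0$ gives $H^1(\mathcal K)=0$. As $\mathcal K(H)$ is a quotient of $\mathcal K^{\oplus5}$, we get $H^1(\mathcal K(H))=0$, and so $H^1(\mathcal I_Z(H))=0$. Therefore $\pi|_Z$ is given by a complete linear system, and it embeds $Z$ as a rational normal curve of degree at most $4$.

Suppose that the degree is $3$. The involutions in $V$ have eigenspaces of dimensions $2$ and $3$, so none of them fixes $Z$ pointwise. Then all $V$-orbits in $Z$ have even length. But a $V$-invariant hyperplane not containing $\pi(Z)$ cuts out an invariant divisor of degree $3$, a contradiction.
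\end{proof}

To bound $S(F)$ we cut $X$ down to a curve. Let $Y$ be a normal projective variety of dimension $n$ with an ample line bundle $L$. By a \emph{weight} on $Y$ we mean a function $w=\min(w_1,\dots,w_r)$ on sections, where the $w_i$ are positive multiples of orders of vanishing along prime divisors over $Y$. Put
$$\sigma_w(m)=\int_0^\infty\dim\{s\in H^0(mL):w(s)\geq u\}\,du,\qquad S(L;w)=\lim_{m\to\infty}\frac{n!\,\sigma_w(m)}{m^{n+1}L^n}.$$
By dominated convergence the limit exists and is an integral of volumes. On $X$ we have $S(L;\ord_F)=S(F)$.

\begin{lemma}\label{lemma:slice}
Let $n\geq2$. Suppose that the divisor of $f\in H^0(kL)$ is a prime divisor $D$, and that $w_i(f)=k\nu$ for all $i$. Let $w'$ be a weight on the normalisation of $D$ such that $w'(s|_D)\geq w(s)$ for all sections $s$ of powers of $L$. Then
$$(n+1)\,S(L;w)\leq\nu+n\,S(L|_D;w').$$
\end{lemma}

\begin{proof}
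By homogeneity we may assume that $k=1$. A section vanishing on $D$ has the form $fs$, and $w(fs)=\nu+w(s)$. Hence
$$\sigma_w(m)\leq\sigma_w(m-1)+\nu\,h^0((m-1)L)+\sigma_{w'}(m).$$
Sum over $m$ and compare leading terms, using $L^{n-1}\cdot D=L^n$.
\end{proof}

Now let $F$ be a prime divisor over $X$ with centre $Z$. Let $\wt X$ be the normalised blow-up of $Z$. We consider two situations.
\begin{enumerate}[(a)]
\item $Z$ is a curve not contained in $\Sing X$. Put $\mu=0$.
\item $Z$ is a node at which $\pi$ and $\pi'$ are local isomorphisms, and the centre of $F$ on $\wt X$ is neither a point nor a line of the exceptional quadric. Put $\mu=2$.
\end{enumerate}
In both, $\wt X$ is smooth over the generic point of $Z$, and the exceptional divisor $E_Z$ dominating $Z$ has discrepancy $1$. Thus
$$A_X(F)=\gamma+\gamma',\qquad\text{where }\gamma=\ord_F(E_Z)>0\text{ and }\gamma'=A_{\wt X}(F)>0.$$
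The system $|L-\mu E_Z|$ is free and big. In (b) this is because $H-E_Z$ and $H'-E_Z$ are free and $(L-2E_Z)^3=12$. Let $D$ be a general member, and put $e=E_Z|_D$ and $d=-e^2$. Then $D$ is a normal irreducible surface, smooth along $e$. In (a), it is the blow-up of a member of $|L|$ at its $d=L\cdot Z$ points on $Z$. In (b), $e$ is a smooth curve of bidegree $(2,2)$ on $E_Z$, and $d=4$.

\begin{prop}\label{prop:estimate}
In situations \textup{(a)} and \textup{(b)}, if $\e>0$ and $L|_D-\e e$ is nef, then
$$S(F)\leq\frac{\mu+\e}{4}\,\gamma+\frac{7}{\e d}\,\gamma'.$$
\end{prop}

\begin{proof}
Fix a resolution of $\wt X$ on which $F$ is a smooth divisor. Since $D$ is general, its pullback is smooth and meets $F$ transversely in curves $F_1,\dots,F_r$. By restriction and adjunction, $\ord_{F_i}(e)=\gamma$ and $A_D(F_i)=\gamma'$. Put $w=\min_i\ord_{F_i}$, so that $w(s|_D)\geq\ord_F(s)$. The section of $L$ with divisor $D+\mu E_Z$ has order $\mu\gamma$ along $F$. So Lemma \ref{lemma:slice} gives
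\begin{equation}\label{eq:first}
4S(F)\leq\mu\gamma+3S(L|_D;w).
\end{equation}
Here we identify the sections of $mL$ on $D$ with those on the normalisation $\overline D$ of its image in $X$.

We claim that every nonzero $s\in H^0(D,mL)$ and every component $e_0$ of $e$ satisfy
\begin{equation}\label{eq:izumi}
w(s)\leq\gamma'\ord_{e_0}(s).
\end{equation}
This is clear if $F=E_Z$. Otherwise the centre of $F$ on $\wt X$ is a curve $\wt Z$, and the centres of the $F_i$ are the points of $\wt Z\cap D$. At least $-e_0^2$ of these points lie on $e_0$. In (a) this holds because $\wt Z$ dominates $Z$, and in (b) because $\wt Z$ has positive degree on both rulings. Write $\mathrm{div}(s)=je_0+\Theta$, where $j=\ord_{e_0}(s)$. Since $L\cdot e_0=0$, we have $\Theta\cdot e_0=-je_0^2$. So $(\Theta\cdot e_0)_p\leq j$ at the centre $p$ of some $F_i$. If $j=0$, then $s(p)\neq0$. If $j>0$, then $(D,e_0+\frac1j\Theta)$ is log canonical at $p$ by inversion of adjunction. In both cases $\ord_{F_i}(s)\leq j\gamma'$, which proves the claim.

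By continuity we may decrease $\e$ slightly, so that it is rational and $L|_D-\e e$ is ample. Take a general curve $R\in|k(L|_D-\e e)|$, with $k$ large and divisible. It is smooth and irreducible, has $L\cdot R=28k$, meets $e$ in $k\e d$ distinct points, and contains the centre of no $F_i$. Put $w'=\gamma'\min_{p\in R\cap e}\ord_p$. Then $w'(s|_R)\geq w(s)$ by \eqref{eq:izumi}, and Riemann--Roch gives
$$S(L|_R;w')=\gamma'\,\frac{28k}{2k\e d}.$$
The section with divisor $R+k\e e$ has order $k\e\gamma$ along every $F_i$, and its divisor on $\overline D$ is prime. So Lemma \ref{lemma:slice} gives $3S(L|_D;w)\leq\e\gamma+28\gamma'/(\e d)$. Substitute this into \eqref{eq:first}.
\end{proof}

\subsection{Proofs}
We first deal with the line.

\begin{lemma}\label{lemma:line}
Let $F$ be a $G$-invariant prime divisor over $X$ whose centre is a curve $Z$ with $H\cdot Z=1$. Then $S(F)<A_X(F)$.
\end{lemma}

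\begin{proof}
By Lemma \ref{lemma:invariants}(i), $X$ has type (II). The chart $x_2=1$ of $Q$ is an affine space with coordinates $x_1$, $x_3$ and $z=x_0-x_4$, in which $\pi(Z)=\{x_1=x_3=0\}\not\subset C$. On this chart
$$x_0+x_4=q:=\tfrac t2(x_1^2+x_3^2)-x_1x_3,\qquad y_0+y_4=q':=-\tfrac t2(x_1^2+x_3^2)-x_1x_3.$$
Call the part of a polynomial of lowest degree in $x_1,x_3$ its initial form. By \eqref{eq:adjugate}, the initial forms of $y_4-y_0$, $-4y_2$, $2y_1$, $-2y_3$ are $z$, $z^2$, $zx_1$, $zx_3$.

Over $z\neq0$, the divisor $E_Z$ is $\P^1\times\C^*$ with coordinates $([x_1:x_3],z)$. The torus in $G$ acts trivially on the first factor and transitively on the second. On the first factor, $V$ acts through $[x_1:x_3]\mapsto[x_3:x_1]$, and $\chi$ acts by $[x_1:x_3]\mapsto[x_1:-x_3]$. These have no common fixed point, so no $G$-invariant irreducible curve in $E_Z$ dominates $Z$. Hence $F=E_Z$ and $A_X(F)=2$.

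The initial forms of sections of $H$ include $1,z,x_1,x_3,q$, and those of $H'$ include $z,z^2,zx_1,zx_3,q'$. Let $i,j\leq m$ be integers with $|i|+|j|\leq2m$, and write $i_+=\max(i,0)$. Multiplying $m$ elements of each list, we can obtain
$$q^{i_+}\,q'^{\,j_+}\,z^{m-j}\,h$$
for every monomial $h$ in $x_1,x_3$ of degree $2m-|i|-|j|$. Indeed, once $i_+$ factors $q$ and $j_+$ factors $q'$ are chosen, the other factors can give $z^{m-j_+}$ times any monomial in $x_1,x_3,z$ of degree at most $2m-i_+-j_+$. The displayed form has degree $m-j$ in $z$ and degree $2m+i+j$ in $x_1,x_3$. So all these forms are linearly independent.

After rescaling $(i,j)$ by $m$, they are counted by the density $2-|i|-|j|$ on the square $|i|+|j|\leq2$ with the two corners $i>1$ and $j>1$ removed. The total mass is $\frac{16}3-\frac23=\frac{28}{3!}$, so they account for all of $H^0(mL)$ up to $o(m^3)$ dimensions. Thus $S(F)$ is the mean of $2+i+j$ for this density. By symmetry, the integral of $i+j$ is zero on the whole square and positive on each removed corner. Hence $S(F)<2$.
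\end{proof}

\begin{prop}\label{prop:polystable}
Every fibre $X$ of $\mathscr X\to U$ is K-polystable.
\end{prop}

\begin{proof}
Suppose not. Then there is a $G$-invariant prime divisor $F$ over $X$ with $A_X(F)\leq S(F)$. By Lemmas \ref{lemma:centre} and \ref{lemma:line}, its centre $Z$ is a point, or maps isomorphically onto a conic or a rational normal quartic $\pi(Z)=\pi'(Z)$. By Lemma \ref{lemma:invariants}(ii) and (iii), we are in situation (a) or (b). We claim that $L|_D-\e e$ is nef for the following values of $\e$. The last column is the resulting bound of Proposition \ref{prop:estimate}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
$Z$ & $\mu$ & $d$ & $\e$ & bound for $S(F)$\\ \hline
node & $2$ & $4$ & $2$ & $\gamma+\frac78\gamma'$\\
quartic & $0$ & $8$ & $1$ & $\frac14\gamma+\frac78\gamma'$\\
conic & $0$ & $4$ & $\frac74$ & $\frac7{16}\gamma+\gamma'$
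\end{tabular}
\end{center}
Each bound is less than $\gamma+\gamma'=A_X(F)$, so the claim gives a contradiction.

For the node, we have seen that $L-2E_Z$ is free.

For the quartic, choose coordinates on the two factors of $\P^4\times\P^4$ so that $Z$ is a rational normal quartic in the diagonal. The diagonal is cut out by forms of bidegree $(1,1)$, and $Z$ is cut out in it by quadrics. So $\mathcal I_Z(L)$ is globally generated, and $L|_D-e$ is nef.

For the conic, suppose first that $\pi(Z)\not\subset C$. The plane of $\pi(Z)$ does not lie in $Q$, by Lemma \ref{lemma:invariants}(i). So the hyperplanes containing it give a pencil in $|H|$ with one-dimensional base locus containing $Z$. Then $|H|_D-e|$ has no base curve outside $e$, and it has positive degree on the components of $e$, so it is nef. The same holds for $H'$, and therefore even $L|_D-2e$ is nef.

Suppose finally that $\pi(Z)\subset C$. If $t=0$, a general point of $Z$ has $x_0=0$ and $x_2y_2\neq0$, contrary to \eqref{eq:scalar}. If $C=C_{2,2}$, its two conics are exchanged by $V$. So $X$ has type (III), and $E=2B$, where $B\supset Z$ is a $\P^1$-bundle over $\pi(Z)$. We have
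$$L^2\cdot B=\tfrac12L^2\cdot E=7,\qquad L\sim E+\chi(E)=2B+2\chi(B).$$
A general member of $|L|$ meets $B$ and $\chi(B)$ in smooth irreducible curves of degree $7$, both passing through its four points on $Z$. Their strict transforms $B_1,B_2\subset D$ satisfy
$$L|_D-4e\sim2B_1+2B_2,\qquad \big(L|_D-\tfrac74e\big)\cdot B_i=0.$$
Since $L|_D-\frac74e$ is a convex combination of $L|_D$ and $2B_1+2B_2$, it is nef.
\end{proof}

\section{Deformation theory and the moduli map}\label{section:deformation}

\begin{lemma}\label{lemma:unobstructed}
Every fibre $X$ has unobstructed deformations, and $M^{\text{\upshape K-ps}}_{3,28}$ is normal at $[X]$.
\end{lemma}

\begin{proof}
Fano threefolds with terminal Gorenstein singularities are unobstructed \cite[Proposition 3]{Namikawa}. This leaves type (III), for which we follow \cite{Mal26}. Let $W$ be the blow-up of $\P^5$ along the Veronese surface. On $W$ the classes $H$ and $H'$ are nef, $H+H'$ is ample, and $-K_W=2H+2H'$. The hyperplane $\P^4$ meets the Veronese surface properly, and $Q$ is smooth along $C$. So $X\subset W$ is a complete intersection of members of $|H|$ and $|H'|$.

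Kawamata--Viehweg vanishing on $X$ gives $H^1(\mathcal N_{X/W})=0$. Each of $T_W$, $T_W(-H)$, $T_W(-H')$ and $T_W(-H-H')$ is $\Omega_W^4$ twisted by an ample line bundle. By Akizuki--Nakano vanishing they have no cohomology in degrees $\geq2$, so the Koszul complex gives $H^2(T_W|_X)=0$. The conormal sequence now gives $\mathrm{Ext}^2(\Omega_X,\O_X)=0$. For a reduced local complete intersection this group is an obstruction space \cite[Proposition 2.4.8]{Sernesi}.

As $X$ is Gorenstein, all its deformations are $\Q$-Gorenstein. So the K-moduli stack is smooth at the closed point $[X]$. Normality descends to good moduli spaces \cite[Theorem 4.16(viii)]{Alper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Lemma \ref{lemma:family} and Proposition \ref{prop:polystable} give a morphism $U\to M^{\text{K-ps}}_{3,28}$. On the dense set $t\neq0$ it depends only on the $\Gamma$-orbit of $[a:b:c]$. It therefore descends along the $\C^*$-bundle $\rho$, and defines a $\Gamma$-invariant rational map on $T$. This map is regular on the translates of $\rho(U)$, which cover $T$. We obtain a morphism
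$$\Phi\colon T/\Gamma\to M^{\text{K-ps}}_{3,28}.$$

\emph{The map $\Phi$ is birational onto $\M$.} Fix the quartic $C_4$ of traceless symmetric matrices of rank one. The quadrics through it form a vector space of dimension $6$, so they are the forms $\tr(\bR\adj\bA)$ with $\bR$ symmetric. The stabiliser $\mathrm{PGL}_2(\C)=\mathrm{SO}_3(\C)$ of $C_4$ acts on $\bR$ by conjugation. For $abc\neq0$, the substitution $\bA\mapsto\bP^{1/2}\bA\bP^{1/2}$ brings \eqref{eq:diagonal} to this form with $\bR=\diag(a^2,b^2,c^2)$. A general $\bR$ is orthogonally diagonalisable, so a general member of family \textnumero2.21 is a fibre of $\mathscr X$. As $T$ is projective and irreducible, the image of $\Phi$ is $\M$.

The nef cone of a smooth fibre is spanned by $H$ and $H'$. So an isomorphism of smooth fibres, composed with $\chi$ if necessary, preserves $H$ and induces a projective equivalence of the pairs $(Q,C)$. Thus a smooth fibre determines the eigenvalues of $\bR$ up to a common factor, and hence the orbit $\Gamma\cdot[a:b:c]$.

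\emph{The map $\Phi$ is finite.} The fibres along a contracted curve in $T$ would all be isomorphic, since they are K-polystable. The complement of $T_1\cup T_2\cup T_3$ is affine, so a complete curve that meets it carries both smooth and singular fibres. On a component of $T_1\cup T_2\cup T_3$, the number of singular points is not constant, by Lemma \ref{lemma:fibres}. So no curve is contracted.

By Lemma \ref{lemma:unobstructed} and Zariski's main theorem, $\Phi$ is an isomorphism $T/\Gamma\cong\M$. By Lemma \ref{lemma:fibres}, the boundary is the union of the curves $\Delta_i=T_i/\Gamma$, and its strata parametrise the threefolds listed in the theorem.

\emph{The boundary curves.} Each of $T_1$ and $T_2$ is a disjoint union of smooth rational curves permuted transitively by $\Gamma$, so $\Delta_1\cong\Delta_2\cong\P^1$. The curve $T_3$ is isomorphic to the triangle $abc=0$. The elementary symmetric functions of $a^2,b^2,c^2$ identify $\P^2/\Gamma$ with $\P(1,2,3)$, and the image of the triangle with $\P(1,2)\cong\P^1$. So $\Delta_3\cong\P^1$. Moreover $T_1\cap T_3=\varnothing$, while $T_1\cap T_2$, $T_2\cap T_3$ and the set of vertices of $T_3$ are single $\Gamma$-orbits.

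\emph{Uniqueness.} Let $X=\mathrm{Bl}_CQ^{\mathrm{iso}}$ be K-polystable, where $C$ has type $C_{1,2,1}$ or $C_{1,1,1,1}$, spans $\P^4$ and avoids the vertex. Such a chain is embedded by a complete linear system, so it is projectively equivalent to one of our curves with $t=0$. Like $C_4$, that curve lies on exactly six independent quadrics. Indeed, $x_0^2$, $x_0x_1$, $x_4^2$, $x_3x_4$ and five forms in $x_1,x_2,x_3$ are independent on it. Hence $(Q^{\mathrm{iso}},C)$ deforms to a general pair $(Q^{\mathrm{sm}},C_4)$, and $[X]\in\M$ by openness of K-semistability. Since $X$ has three or four nodes respectively, Lemma \ref{lemma:fibres} shows that $[X]$ is $\Delta_{12}$ or $\Delta_{23}$.
\end{proof}

\begin{thebibliography}{ACC+23}

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AZ23]{AZ23} H. Abban and Z. Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

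\bibitem[Alp13]{Alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[ACC+23]{book} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita, A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"u\ss{} and N. Viswanathan, \emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023.

\bibitem[Fuj21]{Fujita} K. Fujita, \emph{On Fano threefolds of degree 22 after Cheltsov and Shramov}, arXiv:2107.04816.

\bibitem[Gr\"u60]{Grunbaum} B. Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem[Hu26]{Hu} Y. Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LXZ22]{LXZ} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

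\bibitem[Mal23]{Mal23} J. Malbon, \emph{K-stable Fano threefolds of rank 2 and degree 28}, arXiv:2304.12295.

\bibitem[Mal26]{Mal26} J. Malbon, \emph{K-moduli of Fano threefolds of rank 2 and degree 28}, arXiv preprint, August 2026.

\bibitem[Nam97]{Namikawa} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[Ser06]{Sernesi} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[Xu25]{Xu} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[Zhu21]{Zhuang} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
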